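\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\np}{\mathrm{n}_+}
\newcommand{\nm}{\mathrm{n}_-}
\newcommand{\iCLM}{\iota^{\scriptscriptstyle\mathrm{CLM}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The symplectic Sturm alternation theorem\\ by a dimension count}
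\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symplectic form of Sturm's alternation theorem bounds the change in the Maslov index of a Lagrangian path when the reference Lagrangian is changed. Barutello, Offin, Portaluri and Wu proved a bound that holds for every continuous path and improves as the endpoints and the reference Lagrangians intersect one another. Their proof rests on the theory of Duistermaat's triple index.

We give a short proof of their theorem, with no transversality assumption, that uses neither the triple index nor symplectic reduction. The only estimate in it is a lower bound for the dimension of an intersection of three subspaces of $\R^n$. The same argument gives the alternation theorem for plus curves.

\vskip0.2truecm
\noindent\textbf{AMS Subject Classification:} 53D12, 34C10, 15A42.
\vskip0.1truecm
\noindent\textbf{Keywords:} Maslov index, H\"ormander index, Sturm alternation theorem, inertia of symmetric matrices.
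\end{abstract}

\section*{Introduction}

A line turning about the origin of the plane meets any two fixed lines equally often, up to an error of one. This is the geometric content of Sturm's alternation theorem. Arnol'd \cite{Arn85} extended it to a Lagrangian subspace of $\R^{2n}$ moving under the flow of an optical Hamiltonian, with error at most $n$. For a general Hamiltonian the intersections must be counted with signs. The problem is then to bound the difference between the Maslov indices of one path with respect to two Lagrangians, which is known as the H\"ormander index \cite{Hor71}.

Javaloyes and Piccione \cite[Proposition 3.3 and Corollary 3.4]{JP09} showed that this difference is at most $n-d$ in absolute value, where $d$ is the dimension of the intersection of the two reference Lagrangians, or of the two endpoints. They placed all four Lagrangians in one chart and used the subadditivity of the number of positive eigenvalues. The main theorem of Barutello, Offin, Portaluri and Wu \cite[Theorem 2.1]{BOPW21} is a sharper bound, which also takes into account the intersections of the endpoints with the reference Lagrangians.

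The proof in \cite{BOPW21} quotes two results on Duistermaat's triple index. One is the identity of Zhou, Wu and Zhu \cite[Theorem 1.1]{ZWZ18}, which writes the H\"ormander index as a difference of triple indices. The other describes the triple index by a quadratic form on a symplectic reduction (\cite[Lemma 2.4]{Dui76}, \cite[Lemma 3.13]{ZWZ18}). Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS23,BCLS24} have since simplified this theory. In \cite{BCLS24} they construct the triple index from a form on a $3n$-dimensional space, compute it in a chart, bound it by a perturbation argument, and give a short proof of the Zhou--Wu--Zhu identity. Related separation theorems, based on the comparative index and on Lidskii angles, are due to Elyseeva, \v{S}epitka and \v{S}imon Hilscher \cite{ESS21}.

In this paper we prove the full theorem of \cite{BOPW21}, stated below as Theorem~\ref{thm:main}, without any index of triples. We return to the method of Javaloyes and Piccione, which is the closest earlier work, and change it in two places. First, we count dimensions with semidefinite subspaces in place of definite ones (Lemma~\ref{lem:inertia}). This is no longer than the proof of subadditivity, and it retains a kernel term that supplies the whole improvement of \cite{BOPW21} over \cite{JP09}. Second, we pair the four terms of the chart formula (Proposition~\ref{prop:formula}) in both possible ways. The two pairings give the two halves of the theorem, so no symmetry property of the H\"ormander index is needed.

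The only facts taken without proof are the spectral theorem and four basic properties of the Maslov index, listed in Appendix~\ref{sec:maslov}. The argument gives a one-sided inequality, from which we also deduce the alternation theorem for plus curves (Corollary~\ref{cor:plus}). What we claim as new is the proof, not the inequalities.

\tableofcontents

\subsection*{Notation}

\begin{itemize}
\item[-] $(V,\omega)$ is a real symplectic space of dimension $2n$, and $\Lambda(V,\omega)$ is the set of its Lagrangian subspaces. On $\R^n\oplus\R^n$ we use the form $\omega_0\big((p,q),(p',q')\big)=\langle p,q'\rangle-\langle q,p'\rangle$.
\item[-] $\iCLM(\mu,\lambda)$ is the Maslov index of the continuous Lagrangian path $\lambda$ with respect to the Lagrangian $\mu$, in the convention of Cappell, Lee and Miller used in \cite{BOPW21}.
\item[-] $\Sym(n)$ is the space of real symmetric $n\times n$ matrices. For $S\in\Sym(n)$, the numbers of positive and negative eigenvalues are $\np(S)$ and $\nm(S)$, and $\sgn S=\np(S)-\nm(S)$. The same symbols are used for quadratic forms. The spans of the eigenvectors with eigenvalues $\geq0$ and $\leq0$ are $E_{\geq}(S)$ and $E_{\leq}(S)$. The graph of $S$ is the Lagrangian $\Gr S=\{(p,Sp):p\in\R^n\}$.
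\item[-] For subspaces $U,K$ of a vector space, the dimension of $U$ modulo $K$ is
\[
\dim_KU:=\dim U-\dim(U\cap K)=\dim(K+U)-\dim K\geq0 .
\]
\end{itemize}

\section{An inertia inequality and an index formula}\label{sec:tools}

This section contains the two ingredients of the proof. The first concerns symmetric matrices only.

\begin{lem}\label{lem:inertia}
Let $X,Y\in\Sym(n)$ and $D=X-Y$. Then
\[
\np(X)-\np(Y)\leq\np(D)-\dim_{\ker D}(\ker X).
\]
\end{lem}

\begin{proof}
Let $W=E_{\geq}(X)\cap E_{\leq}(Y)\cap E_{\leq}(D)$. For $w\in W$ we have
\[
0\leq\langle Xw,w\rangle=\langle Yw,w\rangle+\langle Dw,w\rangle ,
\]
and both terms on the right are non-positive. So all three terms vanish, and expanding $w$ in eigenvectors gives $Xw=Dw=0$. The subspaces $E_{\leq}(Y)$ and $E_{\leq}(D)$ have codimensions $\np(Y)$ and $\np(D)$. Hence
\[
\dim(\ker X\cap\ker D)\geq\dim W\geq\np(X)+\dim\ker X-\np(Y)-\np(D).\qedhere
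\]
\end{proof}

\begin{rem}
Without its last term, Lemma~\ref{lem:inertia} is \cite[Lemma 3.1]{JP09}. The refinement belongs to standard matrix analysis. Intersecting three spectral subspaces is the usual way to prove Weyl's inequalities together with their case of equality; see \cite{IIM87} and \cite[Theorem 4.3.1]{HJ13}. For the inertia of a sum see also \cite{GHV03,Tia10}.
\end{rem}

The second ingredient is the formula underlying the proof of \cite[Proposition 3.3]{JP09}. It depends on Arnol'd's observation \cite{Arn67} that the index of a loop is the same for all reference Lagrangians. The proof below includes this fact.

\begin{prop}\label{prop:formula}
Let $A,B,M_1,M_2\in\Sym(n)$, let $\mu_i=\Gr M_i$, and let $\lambda$ be any continuous Lagrangian path from $\Gr A$ to $\Gr B$. Then
\[
\iCLM(\mu_2,\lambda)-\iCLM(\mu_1,\lambda)=\np(A-M_1)+\np(B-M_2)-\np(B-M_1)-\np(A-M_2).
\]
\end{prop}

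\begin{proof}
Choose $R$ larger than the norms of the four matrices on the right. Close $\lambda$ to a loop $\gamma$ by following the graphs along the polygonal line
\[
B\ \longrightarrow\ B+R\,\Id\ \longrightarrow\ A+R\,\Id\ \longrightarrow\ A .
\]
We compute the index of each side with respect to $\mu_i$ by the crossing formula (M4). The first side contributes $+1$ for each non-positive eigenvalue of $B-M_i$. The second has no crossings. The third contributes $-1$ for each non-positive eigenvalue of $A-M_i$. By additivity (M2),
\[
\iCLM(\mu_i,\gamma)=\iCLM(\mu_i,\lambda)+\np(A-M_i)-\np(B-M_i).
\]
It remains to see that the left side does not depend on $i$. The maps $\Phi_r(p,q)=\big(p,\,q+r(M_1-M_2)p\big)$, $r\in[0,1]$, are symplectic, with $\Phi_0=\Id$ and $\Phi_1\mu_2=\mu_1$. By symplectic invariance (M3), and since the loops $\Phi_1\gamma$ and $\gamma$ are freely homotopic,
\[
\iCLM(\mu_2,\gamma)=\iCLM(\mu_1,\Phi_1\gamma)=\iCLM(\mu_1,\gamma).\qedhere
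\]
\end{proof}

\section{The Sturm alternation theorem}\label{sec:alternation}

We now prove \cite[Theorem 2.1]{BOPW21}. Let $\lambda:[a,b]\to\Lambda(V,\omega)$ be continuous and let $\mu_1,\mu_2\in\Lambda(V,\omega)$. Put
\begin{align*}
K_\lambda&=\lambda(a)\cap\lambda(b), &
\epsilon_1&=K_\lambda+\big(\lambda(b)\cap\mu_1\big), &
\epsilon_2&=K_\lambda+\big(\lambda(b)\cap\mu_2\big),\\
K_\mu&=\mu_1\cap\mu_2, &
\delta_1&=K_\mu+\big(\lambda(a)\cap\mu_1\big), &
\delta_2&=K_\mu+\big(\lambda(b)\cap\mu_1\big),
\end{align*}
and
\begin{equation}\label{eq:k}
k_1=\min\{\dim\epsilon_1,\dim\epsilon_2\},\qquad
k_2=\min\{\dim\delta_1,\dim\delta_2\},\qquad
k=\max\{k_1,k_2\}.
\end{equation}

\begin{thm}\label{thm:main}
The difference $s=\iCLM(\mu_2,\lambda)-\iCLM(\mu_1,\lambda)$ satisfies
\begin{equation}\label{eq:main}
|s|\leq n-k .
\end{equation}
More precisely, both for $K=K_\lambda$ and for $K=K_\mu$,
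\begin{equation}\label{eq:one-sided}
s\leq n-\dim K-\dim_K\big(\lambda(a)\cap\mu_1\big)-\dim_K\big(\lambda(b)\cap\mu_2\big).
\end{equation}
\end{thm}

\begin{proof}
Choose symplectic coordinates in which $\lambda(a),\lambda(b),\mu_1,\mu_2$ are the graphs of $A,B,M_1,M_2$ (Lemma~\ref{lem:chart}). Set $X=A-M_1$ and $X'=B-M_2$, and name the two remaining differences as follows:
\[
\begin{array}{c|ccc}
K & Y & Y' & D\\ \hline
K_\lambda & B-M_1 & A-M_2 & A-B\\
K_\mu & A-M_2 & B-M_1 & M_2-M_1
\end{array}
\]
In both rows $X-Y=D$ and $X'-Y'=-D$. Proposition~\ref{prop:formula} and Lemma~\ref{lem:inertia} give
\begin{align*}
s&=\big[\np(X)-\np(Y)\big]+\big[\np(X')-\np(Y')\big]\\
&\leq\np(D)+\np(-D)-\dim_{\ker D}(\ker X)-\dim_{\ker D}(\ker X'),
\end{align*}
where $\np(D)+\np(-D)=n-\dim\ker D$. This is \eqref{eq:one-sided}. Indeed, the projection $(p,q)\mapsto p$ maps $K$, $\lambda(a)\cap\mu_1$ and $\lambda(b)\cap\mu_2$ onto $\ker D$, $\ker X$ and $\ker X'$. It is injective on $K+(\lambda(a)\cap\mu_1)$ and on $K+(\lambda(b)\cap\mu_2)$, because each of these sums lies in one of the four graphs.

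Dropping one of the last two terms of \eqref{eq:one-sided}, we get $s\leq n-\dim\epsilon_2$ from $K_\lambda$ and $s\leq n-\dim\delta_1$ from $K_\mu$. Exchanging $\mu_1$ and $\mu_2$ in \eqref{eq:one-sided}, we get $-s\leq n-\dim\big(K+(\lambda(b)\cap\mu_1)\big)$, that is, $-s\leq n-\dim\epsilon_1$ and $-s\leq n-\dim\delta_2$. Therefore $|s|\leq n-k_1$ and $|s|\leq n-k_2$, which proves \eqref{eq:main}.
\end{proof}

The statement for Hamiltonian flows, \cite[Theorem 2.9]{BOPW21}, is a special case.

\begin{cor}[Sturm Alternation Theorem]\label{cor:alternation}
Let $\phi(t)$, $t\in[0,T]$, be the fundamental solution of a linear Hamiltonian system in $\R^{2n}$. Let $L,L_1,L_2$ be Lagrangian and $\ell(t)=\phi(t)L$. Then
\[
\big|\iCLM(L_2,\ell)-\iCLM(L_1,\ell)\big|\leq n-k,
\]
where $k$ is given by \eqref{eq:k} with $L,\ell(T),L_1,L_2$ in place of $\lambda(a),\lambda(b),\mu_1,\mu_2$.
\end{cor}

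\begin{ex}
Inequality \eqref{eq:one-sided} is sharp. Take $n=1$, $A=0$, $B=1$, $M_1\in\{0,-1\}$ and $M_2\in\{1,\tfrac12\}$. Then $K_\lambda=K_\mu=\{0\}$, and in all four cases Proposition~\ref{prop:formula} gives
\[
s=1-\dim\big(\lambda(a)\cap\mu_1\big)-\dim\big(\lambda(b)\cap\mu_2\big).
\]
Equality in \eqref{eq:one-sided} also holds when $A=B=M_1=M_2$. Diagonal matrices built from these five cases give equality for every $n$ and for all possible values of the three subtracted terms.
\end{ex}

\begin{rem}
Inequality \eqref{eq:one-sided} can also be derived from the Zhou--Wu--Zhu identity and the description of the triple index recalled in \cite[Appendix A.3]{BOPW21}. In that approach $\epsilon_i$ and $\delta_i$ are the isotropic subspaces by which one reduces. Here they arise as sums of two kernels.
\end{rem}

\section{Lagrangian plus curves}\label{sec:plus}

In this section we deduce \cite[Theorem 3.13]{BOPW21} from \eqref{eq:one-sided}, keeping the notation of Section~\ref{sec:alternation}. A $C^1$ path $\lambda$ is a \emph{$\mu$-plus curve} if all its crossing forms with respect to $\mu$ are positive definite. It then has finitely many crossings, and by (M4) their total multiplicity is
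\begin{equation}\label{eq:nu}
\nu(\mu):=\sum_{t\in[a,b]}\dim\big(\lambda(t)\cap\mu\big)=\iCLM(\mu,\lambda)+\dim\big(\lambda(b)\cap\mu\big).
\end{equation}

\begin{cor}[Sturm Alternation Theorem for plus curves]\label{cor:plus}
If $\lambda$ is a $\mu_i$-plus curve for $i=1,2$, then $|\nu(\mu_2)-\nu(\mu_1)|\leq n-\max\{k_1',k_2'\}$, where
\[
k_1'=\min_{i=1,2}\dim\big(K_\lambda/(K_\lambda\cap\mu_i)\big),\qquad
k_2'=\min\big\{\dim\delta_1,\ \dim\big(K_\mu+(\lambda(b)\cap\mu_2)\big)\big\}.
\]
\end{cor}

\begin{proof}
Let $\{i,j\}=\{1,2\}$. By \eqref{eq:nu} and by \eqref{eq:one-sided} for the pair $(\mu_i,\mu_j)$,
\[
\nu(\mu_j)-\nu(\mu_i)\leq n-\dim K-\dim_K\big(\lambda(a)\cap\mu_i\big)+\dim\big(K\cap\lambda(b)\cap\mu_j\big)-\dim\big(\lambda(b)\cap\mu_i\big).
\]
For $K=K_\lambda$ the right side is at most $n-\dim K_\lambda+\dim(K_\lambda\cap\mu_j)\leq n-k_1'$. For $K=K_\mu$ we have $K\cap\mu_j=K\cap\mu_i$, so the right side equals
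\[
n-\dim K-\dim_K\big(\lambda(a)\cap\mu_i\big)-\dim_K\big(\lambda(b)\cap\mu_i\big).
\]
Dropping the last term if $i=1$, and the one before it if $i=2$, we see that this is at most $n-k_2'$.
\end{proof}

\appendix

\section{Basic facts on the Maslov index}\label{sec:maslov}

We use the following properties of the Maslov index with respect to a fixed Lagrangian $\mu$. The first three are among its defining axioms \cite{CLM94}. The fourth is the usual rule for computing it \cite[Theorem 3.1]{LZ00} from the crossing forms of \cite{RS93}.

\begin{itemize}
\item[\bf(M1)] \textbf{Homotopy invariance.} $\iCLM(\mu,\lambda)$ is unchanged by reparametrizations of $\lambda$ and by homotopies with fixed endpoints.
\item[\bf(M2)] \textbf{Additivity.} $\iCLM(\mu,\cdot)$ is additive under concatenation of paths.
\item[\bf(M3)] \textbf{Symplectic invariance.} $\iCLM(\Phi\mu,\Phi\lambda)=\iCLM(\mu,\lambda)$ for every linear symplectic isomorphism $\Phi$.
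\item[\bf(M4)] \textbf{Crossing formula.} If $\lambda$ is $C^1$ on $[a,b]$ and its crossing form $\Gamma_t$ on $\lambda(t)\cap\mu$ is non-degenerate whenever this space is non-zero, then there are finitely many such $t$, and
\[
\iCLM(\mu,\lambda)=\np(\Gamma_a)+\sum_{a<t<b}\sgn\Gamma_t-\nm(\Gamma_b).
\]
In coordinates where $\lambda(t)=\Gr S(t)$ and $\mu=\Gr M$, the crossing form is $p\mapsto\langle S'(t)p,p\rangle$ on $\ker\big(S(t)-M\big)$.
\end{itemize}

It follows that freely homotopic loops $\gamma_0,\gamma_1$ have the same index. Indeed, let $\sigma$ be the path traced by the base point. Then $\gamma_0$ followed by $\sigma$ is homotopic, with fixed endpoints, to $\sigma$ followed by $\gamma_1$. Now apply (M1) and (M2) and cancel the index of $\sigma$.

The last fact we need is also standard. We give the argument as it appears in \cite{BCLS24}.

\begin{lem}\label{lem:chart}
Given finitely many Lagrangians in $(V,\omega)$, there is a symplectic isomorphism onto $(\R^n\oplus\R^n,\omega_0)$ that takes each of them to the graph of a symmetric matrix.
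\end{lem}

\begin{proof}
In any symplectic coordinates, a Lagrangian has the form $\{(Px,Qx):x\in\R^n\}$, where $P^{\mathsf T}Q$ is symmetric and $\ker P\cap\ker Q=\{0\}$. Then $(P+iQ)^*(P+iQ)=P^{\mathsf T}P+Q^{\mathsf T}Q$ is positive definite, so the polynomial $c\mapsto\det(P+cQ)$ is not identically zero. For all but finitely many real $c$, the symplectic map $(p,q)\mapsto(p+cq,q)$ therefore takes each of the given Lagrangians to a graph. A graph is Lagrangian exactly when its matrix is symmetric.
\end{proof}

\begin{thebibliography}{BOPW21}

\bibitem[Arn67]{Arn67}
{\sc Arnol'd, V. I.}
\newblock On a characteristic class entering into conditions of quantization.
\newblock Funktsional. Anal. i Prilozhen. 1 (1967), no. 1, 1--14.

\bibitem[Arn85]{Arn85}
{\sc Arnol'd, V. I.}
\newblock Sturm theorems and symplectic geometry.
\newblock Funktsional. Anal. i Prilozhen. 19 (1985), no. 4, 1--10.

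\bibitem[BOPW21]{BOPW21}
{\sc Barutello, V. L.; Offin, D.; Portaluri, A.; Wu, L.}
\newblock Sturm theory with applications in geometry and classical mechanics.
\newblock Math. Z. 299 (2021), 257--297. Statements are numbered as in arXiv:2005.08034.

\bibitem[BCLS23]{BCLS23}
{\sc Berkolaiko, G.; Cox, G.; Latushkin, Y.; Sukhtaiev, S.}
\newblock The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator.
\newblock arXiv:2311.06701.

\bibitem[BCLS24]{BCLS24}
{\sc Berkolaiko, G.; Cox, G.; Latushkin, Y.; Sukhtaiev, S.}
\newblock The calculus of Duistermaat's triple index.
\newblock arXiv:2412.20825.

\bibitem[CLM94]{CLM94}
{\sc Cappell, S. E.; Lee, R.; Miller, E. Y.}
\newblock On the Maslov index.
\newblock Comm. Pure Appl. Math. 47 (1994), no. 2, 121--186.

\bibitem[Dui76]{Dui76}
{\sc Duistermaat, J. J.}
\newblock On the Morse index in variational calculus.
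\newblock Advances in Math. 21 (1976), no. 2, 173--195.

\bibitem[ESS21]{ESS21}
{\sc Elyseeva, J.; \v{S}epitka, P.; \v{S}imon Hilscher, R.}
\newblock Oscillation numbers for continuous Lagrangian paths and Maslov index.
\newblock arXiv:2107.01928.

\bibitem[GHV03]{GHV03}
{\sc Gregory, D. A.; Heyink, B.; Vander Meulen, K. N.}
\newblock Inertia and biclique decompositions of joins of graphs.
\newblock J. Combin. Theory Ser. B 88 (2003), no. 1, 135--151.

\bibitem[H\"or71]{Hor71}
{\sc H\"ormander, L.}
\newblock Fourier integral operators. I.
\newblock Acta Math. 127 (1971), 79--183.

\bibitem[HJ13]{HJ13}
{\sc Horn, R. A.; Johnson, C. R.}
\newblock Matrix analysis. Second edition.
\newblock Cambridge University Press, 2013.

\bibitem[IIM87]{IIM87}
{\sc Ikebe, Y.; Inagaki, T.; Miyamoto, S.}
\newblock The monotonicity theorem, Cauchy's interlace theorem, and the Courant--Fischer theorem.
\newblock Amer. Math. Monthly 94 (1987), no. 4, 352--354.

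\bibitem[JP09]{JP09}
{\sc Javaloyes, M. \'A.; Piccione, P.}
\newblock Comparison results for conjugate and focal points in semi-Riemannian geometry via Maslov index.
\newblock Pacific J. Math. 243 (2009), no. 1, 43--56.

\bibitem[LZ00]{LZ00}
{\sc Long, Y.; Zhu, C.}
\newblock Maslov-type index theory for symplectic paths and spectral flow. II.
\newblock Chinese Ann. Math. Ser. B 21 (2000), no. 1, 89--108.

\bibitem[RS93]{RS93}
{\sc Robbin, J.; Salamon, D.}
\newblock The Maslov index for paths.
\newblock Topology 32 (1993), no. 4, 827--844.

\bibitem[Tia10]{Tia10}
{\sc Tian, Y.}
\newblock Equalities and inequalities for inertias of Hermitian matrices with applications.
\newblock Linear Algebra Appl. 433 (2010), no. 1, 263--296.

\bibitem[ZWZ18]{ZWZ18}
{\sc Zhou, Y.; Wu, L.; Zhu, C.}
\newblock H\"ormander index in finite-dimensional case.
\newblock Front. Math. China 13 (2018), no. 3, 725--761.

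\end{thebibliography}
\end{document}
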